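\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[The Cheng--Wei bounds for the clamped plate]{Short proofs of the Cheng--Wei bounds\\ for the clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the upper and lower bounds of Cheng and Wei for sums of eigenvalues of the clamped plate. Both proofs work on every bounded open set and give better constants. In the upper bound, one average over a ball replaces all analysis of the boundary. In the lower bound, a comparison of two concentric spheres replaces symmetric rearrangement and the Melas-type moment lemma.
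\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a nonempty bounded open set of volume $V$. Let $0<\Gamma_1\le\Gamma_2\le\cdots$ be the eigenvalues of the clamped plate problem
\[
\Delta^2u=\Gamma u\ \text{ in }\Omega,\qquad u=\partial_\nu u=0\ \text{ on }\partial\Omega,
\]
that is, of the form $\int_\Omega|\Delta u|^2$ on $H^2_0(\Omega)$. Let $(u_j)$ be a corresponding orthonormal basis of $L^2(\Omega)$. Thus
\begin{equation}\label{spec}
\|g\|^2=\sum_j|\langle g,u_j\rangle|^2,\qquad
\|\Delta g\|^2=\sum_j\Gamma_j|\langle g,u_j\rangle|^2
\qquad\text{for } g\in H^2_0(\Omega).
\end{equation}
Write $B_n$ for the volume of the unit ball, $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$, and $\Omega_r=\{x\in\Omega: d(x)<1/r\}$. Let $I(\Omega)=\min_a\int_\Omega|x-a|^2dx$ be the moment of inertia. Put
\[
M_k=\frac1k\sum_{j=1}^k\Gamma_j,\qquad
R_k=2\pi\Big(\frac{k}{B_nV}\Big)^{1/n},\qquad
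v_r=\frac{|\Omega_r|}{V},\qquad
\sigma=\Big(\frac{I(\Omega)}{V}\Big)^{1/2}.
\]

\subsection*{Known results}
The asymptotic formula of Agmon and Pleijel gives $M_k\sim\frac n{n+4}R_k^4$. Levine and Protter \cite{LP} proved $M_k\ge\frac n{n+4}R_k^4$, the analogue of the Li--Yau inequality \cite{LY}.

The main theorem of Cheng and Wei \cite[Theorem 1.1]{CW} is a matching upper bound. If $\partial\Omega$ is smooth, there is $r>0$ such that
\begin{equation}\label{CWup}
M_k\le\frac{\frac n{n+4}+\big(4n^2+\frac{24n}{n+2}\big)v_r}{(1-v_r)^{1+4/n}}\,R_k^4
\qquad\text{for all }k\ge Vr^n .
\end{equation}
In their argument $r$ may be any sufficiently large number, the threshold depending on the curvature of $\partial\Omega$. This freedom makes \eqref{CWup} asymptotically sharp, and we regard it as part of the theorem. Their second theorem \cite[Theorem 1.2]{CW}, for piecewise smooth $\partial\Omega$, improves \cite{CW0}:
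\begin{equation}\label{CWlow}
M_k\ge\frac n{n+4}R_k^4+\frac{1}{12(n+4)}\frac{R_k^2}{\sigma^2}
+\frac{(n+2)^2}{1152\,n(n+4)^2}\frac1{\sigma^4}\qquad\text{for all }k\ge1 .
\end{equation}

The proof of \eqref{CWup} in \cite{CW} follows Kr\"oger \cite{K}. It multiplies plane waves by the cutoff $\min\{1,r^2d^2\}$ and estimates $\Delta d^2$ through the principal curvatures. (We refer to the arXiv version. That cutoff needs a repair: its normal derivative jumps across $\{d=1/r\}$, so it is not in $H^2$.) The simplest later treatment we know is that of Buoso, Provenzano and Stubbe \cite{BPS}; see \cite{HPS} for the Laplacian. They apply the averaged variational principle of Harrell and Stubbe to bound Riesz means and averages in terms of a general cutoff. They then specialise the cutoff to obtain two-term estimates.

The proof of \eqref{CWlow} follows Melas \cite{M}. One rearranges the Fourier density of $u_1,\dots,u_k$, and controls the slope of the rearrangement by the coarea formula and the isoperimetric inequality. One then proves a one-dimensional moment lemma and optimises over the unknown maximum of the density. Sharper bounds along these lines are due to Ilyin \cite{I}, Y{\i}ld{\i}r{\i}m Yolcu and Yolcu \cite{YY}, Ji and Xu \cite{JX}, and Ji and Luo \cite{JL}. For the Laplacian, other routes to corrections of Melas' order, involving other geometric quantities, appear in \cite{KW,WX}.

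\subsection*{What is new}
We prove the following for every nonempty bounded open set $\Omega$.

\begin{theorem}\label{A}
Let $a_n=(n+1)^2+4$. For every $r>0$ with $v_r<1$ and every $k\ge Vr^n$,
\[
M_k\le\frac{\frac n{n+4}(1-v_r)+a_nv_r}{(1-v_r)^{1+4/n}}\,R_k^4 .
\]
\end{theorem}

Since $a_n\le4n^2+4<4n^2+\frac{24n}{n+2}$, this gives \eqref{CWup} for \emph{every} $r$ for which its right side is finite. In particular it covers all large $r$.

\begin{theorem}\label{B}
For every $k\ge1$,
\[
M_k-\frac n{n+4}R_k^4\ \ge\ \frac{2n}{3}\,R_k^2\Big(\frac{2\sigma}{\sqrt n}+\frac{n+1}{R_k}\Big)^{-2}
\ \ge\ \frac n{54}\,\frac{R_k^2}{\sigma^2},
\]
and \eqref{CWlow} holds.
\end{theorem}

As $k\to\infty$ the middle expression is asymptotic to $\frac{n^2}{6}R_k^2/\sigma^2$, which is $2n^2(n+4)$ times the second term of \eqref{CWlow}. We do not claim that it beats every later refinement for every $k$. The main contribution is the proofs.

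For Theorem \ref{A} we keep Kr\"oger's idea of averaging over cut-off plane waves. Our cutoff is the mean, over a small ball, of a Lipschitz ramp. One derivative falls on the ramp and the other on the ball. So no curvature, second derivative of $d$, or kernel integral appears, and the only constant is the surface-to-volume ratio of a ball. One pointwise estimate then gives the theorem with its constant, without Riesz means or any optimisation.

For Theorem \ref{B} we keep Melas' observation that the Fourier density is Lipschitz, and drop all four of the later steps listed above. We use only the fact that a Lipschitz function cannot be close to $1$ just inside a sphere and close to $0$ just outside it.

Each proof uses the sign argument behind the bathtub principle \cite[Theorem 1.14]{LL}, which we write out. Estimating the remainder in that argument is also the starting point of \cite{FLP}. No result from the papers cited above is used.

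\section{The upper bound}

\begin{proof}[Proof of Theorem \ref{A}]
Let $D=\Omega\setminus\Omega_r$ and $R=(1-v_r)^{-1/n}R_k$, so that
\begin{equation}\label{R}
(2\pi)^{-n}B_nR^n=k/|D| .
\end{equation}
Since $B_n\le2^n$ and $k\ge Vr^n$, we have $R\ge\pi r$.

\smallskip
\emph{The cutoff.} Let $\psi=\min\{1,(3rd-1)_+\}$, and let $\phi(x)$ be the mean of $\psi$ over the ball $K_x$ with centre $x$ and radius $\frac1{\pi r}$. The function $\psi$ is $3r$-Lipschitz, vanishes where $d\le\frac1{3r}$, and equals $1$ where $d\ge\frac2{3r}$. Hence $0\le\phi\le1$. Because $\pi>3$, $\phi$ has compact support in $\Omega$ and equals $1$ near $D$. By the divergence theorem,
\[
\partial_i\partial_j\phi(x)=\frac1{|K_x|}\int_{\partial K_x}\nu_i\,\partial_j\psi\,dS,
\qquad
\Delta\phi(x)=\frac1{|K_x|}\int_{\partial K_x}\nu\cdot\nabla\psi\,dS .
\]
As $|\partial K_x|/|K_x|=\pi nr$, the second derivatives of $\phi$ are bounded, and
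\begin{equation}\label{phi}
|\nabla\phi|\le3r\le R,\qquad |\Delta\phi|\le3\pi nr^2\le nR^2 .
\end{equation}
(Strictly, apply the two formulas to mollifications of $\psi$, which are still $3r$-Lipschitz. In the limit the bounds hold almost everywhere for the weak derivatives of $\phi$.)

Thus $g_\xi(x)=\phi(x)e^{i\xi\cdot x}$ belongs to $H_0^2(\Omega)$. For $|\xi|<R$, \eqref{phi} gives
\begin{equation}\label{g}
|\Delta g_\xi|^2=\big(\Delta\phi-|\xi|^2\phi\big)^2+4(\xi\cdot\nabla\phi)^2
\le|\xi|^4\,\one_D+a_nR^4\,\one_{\Omega_r}.
\end{equation}

\emph{Averaging.} Put
\[
w_j=(2\pi)^{-n}\int_{|\xi|<R}|\langle g_\xi,u_j\rangle|^2\,d\xi .
\]
By Plancherel's theorem, $0\le w_j\le\|\phi u_j\|^2\le1$. By \eqref{spec} and \eqref{R}, $\sum_jw_j=k\|\phi\|^2/|D|\ge k$. Since $(\Gamma_j-\Gamma_k)(w_j-\one_{j\le k})\ge0$ for every $j$,
\[
\sum_j\Gamma_j(w_j-\one_{j\le k})\ge\Gamma_k\sum_j(w_j-\one_{j\le k})\ge0 .
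\]
The mean of $|\xi|^4$ over $|\xi|<R$ is $\frac n{n+4}R^4$. So \eqref{spec}, \eqref{g} and \eqref{R} yield
\[
kM_k\le\sum_j\Gamma_jw_j=(2\pi)^{-n}\int_{|\xi|<R}\|\Delta g_\xi\|^2d\xi
\le kR^4\Big(\frac n{n+4}+a_n\frac{v_r}{1-v_r}\Big).
\]
Substituting $R^4=(1-v_r)^{-4/n}R_k^4$ gives the theorem.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{B}]
Now write $R=R_k$, and choose the origin so that $I(\Omega)=\int_\Omega|x|^2dx$. Let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the span of $u_1,\dots,u_k$. For the unit vectors $e_\xi=V^{-1/2}e^{i\xi\cdot x}$, set $f(\xi)=\|Pe_\xi\|^2$. Let $F(s)\in[0,1]$ be the mean of $f(s\theta)$ over unit vectors $\theta\in\R^n$. Plancherel's theorem, applied to the extensions of the $u_j$ by zero, gives
\[
\int_{\R^n}f\,d\xi=\frac{(2\pi)^nk}{V}=B_nR^n,\qquad
\int_{\R^n}|\xi|^4f\,d\xi=B_nR^nM_k .
\]
In polar coordinates these two identities give
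\begin{equation}\label{excess}
M_k-\frac n{n+4}R^4=\frac n{R^n}\int_0^\infty(s^4-R^4)s^{n-1}\big(F(s)-\one_{s<R}\big)\,ds .
\end{equation}
The integrand is nonnegative, since $0\le F\le1$.

\smallskip
\emph{$F$ is Lipschitz.} The reflection $U=2P-1$ is unitary, and $2f(\xi)-1=\langle Ue_\xi,e_\xi\rangle$. Therefore
\[
|f(\xi)-f(\eta)|^2\le\|e_\xi-e_\eta\|^2\le\frac1V\int_\Omega\big((\xi-\eta)\cdot x\big)^2dx .
\]
Take $\xi=s\theta$, $\eta=s'\theta$ and average over $\theta$. The mean of $(\theta\cdot x)^2$ is $|x|^2/n$, so by Cauchy--Schwarz $|F(s)-F(s')|\le\sigma|s-s'|/\sqrt n$.

\smallskip
\emph{Pairing the radii $R\pm t$.} Let $b=\frac{2\sigma}{\sqrt n}+\frac{n+1}R$ and $0<t<1/b$; note that $t<R$. The values of $|F(s)-\one_{s<R}|$ at $s=R\pm t$ add up to
\[
1-F(R-t)+F(R+t)\ge1-\frac{2\sigma}{\sqrt n}\,t>0 .
\]
At both of these points,
\[
|s^4-R^4|\,s^{n-1}\ge4tR(R-t)^{n+1}\ge4tR^{n+2}\Big(1-\frac{n+1}R\,t\Big)>0 ,
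\]
by $|s^4-R^4|=t(R+s)(R^2+s^2)\ge t\cdot2(R-t)\cdot2R(R-t)$ and Bernoulli's inequality. Keep only these radii in \eqref{excess}, and use $(1-\alpha)(1-\beta)\ge1-\alpha-\beta$ for $\alpha,\beta\ge0$. We obtain
\[
M_k-\frac n{n+4}R^4\ge4nR^2\int_0^{1/b}t(1-bt)\,dt=\frac{2nR^2}{3b^2},
\]
which is the first inequality of the theorem.

\smallskip
\emph{The constants.} We use the familiar comparison with a Gaussian. If $|x|^2$ has mean $m$ over a bounded set $E$ of positive measure, Jensen's inequality gives
\begin{equation}\label{gauss}
|E|\,e^{-n/2}\le\int_Ee^{-n|x|^2/(2m)}dx\le\Big(\frac{2\pi m}{n}\Big)^{n/2},
\qquad\text{so}\qquad |E|^{2/n}\le\frac{2\pi e\,m}{n}.
\end{equation}
Apply this to $\Omega$, where $m=\sigma^2$, and to the unit ball, where $m=\frac n{n+2}$. Since $k\ge1$,
\[
\sigma^2R^2\ge\frac{n(n+2)}{e^2}\ge\frac{3(n+1)^2}{4e^2}\ge\frac{(n+1)^2}{16}.
\]
Hence $b\le6\sigma$, which gives the second inequality of the theorem. The same estimate bounds the sum of the last two terms of \eqref{CWlow} by $R^2/\sigma^2$ times
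\[
\frac1{12(n+4)}+\frac{1}{72\,n(n+4)^2}\Big(\frac{n+2}{n+1}\Big)^2
\le\frac1{60}+\frac1{800}<\frac1{54}.
\]
So \eqref{CWlow} follows.
\end{proof}

\section{Two complements}

The proofs of \eqref{CWup} and \eqref{CWlow} are complete. Theorem \ref{A} also gives the remaining result of Cheng and Wei, \cite[Corollary 1.1]{CW}.

\begin{corollary}
Suppose that $|\Omega_r|\le c_0V^{(n-1)/n}/r$ for all $r>V^{-1/n}$. Then
\[
M_k\le\frac n{n+4}R_k^4\big(1+c(n)\,c_0\,k^{-1/n}\big)\qquad\text{for all }k>c_0^n,
\]
where $c(n)$ depends only on $n$.
\end{corollary}

\begin{proof}
Let $\varepsilon=c_0k^{-1/n}<1$ and $r=(k/V)^{1/n}$. The hypothesis gives $v_r\le\varepsilon$; for $k=1$, let $r\downarrow V^{-1/n}$ in it. If $\varepsilon\le\frac12$, Theorem \ref{A} and the mean value theorem on $[0,\frac12]$ give $M_k\le\frac n{n+4}R_k^4(1+C\varepsilon)$ with $C=C(n)$. If $\varepsilon>\frac12$, apply that case to the index $2^nk$:
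\[
M_k\le M_{2^nk}\le\frac n{n+4}\,16R_k^4\Big(1+\frac{C\varepsilon}2\Big)
\le\frac n{n+4}R_k^4\,(32+8C)\,\varepsilon .\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{A} also holds with $a_n$ replaced by the absolute constant $30$. Indeed, \eqref{gauss} gives $B_n^{2/n}\le2\pi e/n$, so $R^2\ge2\pi nr^2/e$ in Section 2. Then \eqref{phi} gives $|\Delta\phi|\le\frac{3e}2R^2$, and \eqref{g} holds with the constant $(1+\frac{3e}2)^2+4<30$.
\end{remark}

\end{document}
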